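\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rhoR}{\rho_{\mathcal R}}

\begin{document}

\title{Optimal Gaussian Approximation for Sample Covariance\\ Matrices of Long-Range Dependent Time Series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Gaussian approximation to the sample covariance matrix of a $p$-dimensional Gaussian linear process whose coefficients decay like $t^{-\beta}$, $\beta>3/4$. Over all rectangles, and hence for the infinity norm, the Kolmogorov distance is at most a constant times $n^{-\min(1/2,\,2\beta-3/2)}\log^{3/2}(ep)$, with an extra factor $\log^2 n$ at $\beta=1$. The covariance matrix is unrestricted and may be singular. For every $\beta\neq1$ we prove a lower bound of the same order. In the long-memory range $3/4<\beta<1$, the infinity norm itself attains this lower bound. The upper bound follows from a central limit theorem for arbitrary vectors of Gaussian quadratic forms, whose error is linear in the largest operator norm. Its proof uses the log-concavity of softmax weights and a refinement of the Brascamp--Lieb inequality.
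\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{onsider} observations $X_1,\dots,X_n\in\R^p$ from the Gaussian linear process
\begin{equation}\label{eq:process}
X_i=\sum_{t=0}^\infty A_t\epsilon_{i-t},
\end{equation}
with coefficients $A_t\in\R^{p\times d}$ and independent $N(0,I_d)$ innovations. Write $\Sigma=\E X_iX_i^\top$, $\hat\Sigma_n=n^{-1}\sum_{i=1}^nX_iX_i^\top$ and $S_n=n^{1/2}\operatorname{Vec}(\hat\Sigma_n-\Sigma)$. Let $Z\sim N(0,\cov(S_n))$. Simultaneous inference on the entries of $\Sigma$ relies on the smallness of
\[
\rho(n)=\sup_{u\in\R}\big|\Prob(|S_n|_\infty\ge u)-\Prob(|Z|_\infty\ge u)\big|.
\]
One-sided and weighted statistics lead to the larger distance
\[
\rhoR(S_n,Z)=\sup_{R}\big|\Prob(S_n\in R)-\Prob(Z\in R)\big|,
\]
where $R$ ranges over products of intervals. Our aim is to find the order of these distances when the rows of $A_t$ decay like $t^{-\beta}$, with no assumption on the structure of $\Sigma$.

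Zhai, Kolar and Wu \cite{ZKW} proved that, for $\beta>3/4$,
\begin{equation}\label{eq:ZKW}
\rho(n)\le C\,\frac{\log^{(5\tilde\beta+12)/(4\tilde\beta+8)}(pn)}{n^{\tilde\beta/(4\tilde\beta+8)}},\qquad \tilde\beta=(4\beta-3)\wedge(2\beta-1).
\end{equation}
They used martingale and $m$-dependent approximations followed by blocking. Their theorem has since been applied to graphical model testing \cite{ZZW}. Weakly dependent series were treated earlier in \cite{ZW}. The exponent of $n$ in \eqref{eq:ZKW} is below $1/4$ for every $\beta$.

For sums of independent vectors, the theory begun in \cite{CCK13,CCK17} reached the rate $(\log^5(pn)/n)^{1/4}$ in \cite{CCKK22}. Rates at or near $n^{-1/2}$ were obtained under nondegeneracy assumptions in \cite{FK,CCK23,FKLZ,AL}. Without such assumptions, Gao and Zhang \cite{GZ} reached $n^{-1/3}$. Lopes and Masini \cite{LM} and Chernozhukov, Chetverikov, Kato and Koike \cite{CCKK26} then reached $n^{-1/2}$, up to logarithms. When the $X_i$ are independent, \cite{CCKK26} bounds $\rhoR(S_n,Z)$ by $Cn^{-1/2}\log^{3/2}(ep)\log^{3/2}(en)$. These results need independent summands. The martingale theorem of Su and Sun \cite{SS} restricts the correlations, and it pays at least the square root of the fluctuation of the quadratic variation.

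A different route starts from the fact that the entries of $S_n$ are Gaussian quadratic forms. Koike \cite{Koike} studied maxima of such functionals through Stein kernels, and \cite{CCKK22} contains a sharper Stein kernel bound that needs no nondegeneracy. For $\beta\ne7/8$, a routine computation turns the latter into
\begin{equation}\label{eq:benchmark}
\rho(n)\le C\big\{\Psi(p,n)+(\log^5(ep)/n)^{1/4}\big\},
\end{equation}
with $\Psi$ as in \eqref{eq:Psi} below. This already improves on \eqref{eq:ZKW}, and we regard it as the benchmark. Its second term is harmless for $\beta<7/8$. For larger $\beta$ it caps the rate at $n^{-1/4}$ and the dimension at $\log p=o(n^{1/5})$.

We remove the second term of \eqref{eq:benchmark} for all $\beta>3/4$, and we show that the first term cannot be improved. This gives the worst-case order of $\rhoR(S_n,Z)$, up to a constant, for every $\beta\neq1$. It also gives the worst-case order of $\rho(n)$ throughout the long-memory range $3/4<\beta<1$.

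The upper bound is proved without blocking. We smooth the rectangle with logistic weights and bound the Stein discrepancy by the nuclear norms of certain matrices. These matrices are second moments of tilted Gaussian measures, and the tilted measures are strongly log-concave. A refined Brascamp--Lieb inequality therefore reduces each nuclear norm to a trace. The sum of the traces is then controlled by the convexity of the softmax function along dilations.

Several ingredients have precedents. Logistic smoothing, bounds in terms of the Gaussian width, and rank-free matrix estimates appear for independent sums in \cite{CCKK26}; see also \cite{GZ} for the last of these. Our boundary estimate is an analogue of Nazarov's inequality \cite{Nazarov}. The refinement of the Brascamp--Lieb inequality \cite{BL} uses the $L^2$ method as in \cite{CFM}, and its first step is a variational form of Pr\'ekopa's theorem in the spirit of \cite{BBN}. The white noise example among our lower bounds follows \cite{FK}. Lower bounds for independent sums with strongly correlated coordinates are given in \cite{CCKK26}.

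\subsection{Organization of the Paper}

Section~\ref{sec:overview} states the conditions and the three theorems. Section~\ref{sec:quad} proves the limit theorem for quadratic forms, and Section~\ref{sec:cov} applies it to the sample covariance matrix. Section~\ref{sec:lower} constructs the lower bounds. Standard tools and the proofs of the lemmas are in the appendices.

\subsection{Notation}

The Euclidean norm is $|\cdot|$ and the largest absolute entry is $|\cdot|_\infty$. The operator, Frobenius and nuclear norms are $|\cdot|_\op$, $|\cdot|_\F$ and $|\cdot|_*$. For symmetric matrices, $\ip AB=\tr(AB)$, and $A\preceq B$ means that $B-A$ is positive semidefinite. We put $\|Y\|_k=(\E|Y|^k)^{1/k}$. For a random weight $\omega\ge0$ with $\E\omega>0$, we put $\E_\omega Y=\E[\omega Y]/\E\omega$. The standard normal tail function is $\bar\Phi$. The constants $c,C>0$ may change from line to line.

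\section{Overview}\label{sec:overview}

Let $\Gamma_k=\cov(X_i,X_{i-k})$. The matrices $\Gamma_k$ are summable when $\beta>1$, and they need not be when $\beta\le1$.

\subsection{Technical Conditions}

We work under the two conditions of \cite{ZKW} and add none. The first controls the memory. The second keeps the long-run variance of each entry of $S_n$ away from zero.

\begin{condition}\label{cond:A}
There are $\beta>3/4$ and $C_0>0$ such that every row of $A_t$ has Euclidean norm at most $C_0(1\vee t)^{-\beta}$, for all $t\ge0$.
\end{condition}

\begin{condition}\label{cond:G}
There is $c_0>0$ such that $\sum_{k\in\mathbb Z}\{(\Gamma_k)_{ss}(\Gamma_k)_{tt}+(\Gamma_k)_{st}(\Gamma_k)_{ts}\}\ge c_0$ for all $1\le s,t\le p$.
\end{condition}

\subsection{Main Results}

Define
\begin{equation}\label{eq:Psi}
\Psi(p,n)=\lambda_n\log^{3/2}(ep),\qquad
\lambda_n=\begin{cases}n^{3/2-2\beta},&3/4<\beta<1,\\ n^{-1/2}\log^2(en),&\beta=1,\\ n^{-1/2},&\beta>1.\end{cases}
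\end{equation}

\begin{theorem}[Gaussian approximation for covariance]\label{thm:upper}
Under Conditions \ref{cond:A} and \ref{cond:G}, for all $n,p\ge1$,
\[
\rho(n)\le\rhoR(S_n,Z)\le C\lambda_n\,(1\vee\E|Z|_\infty)\log(ep)\le C'\,\Psi(p,n),
\]
where $C$ and $C'$ depend only on $\beta$, $C_0$ and $c_0$.
\end{theorem}

\begin{remark}
The approximation is valid when $\log p=o(n^{(4\beta-3)/3})$ for $\beta<1$, and when $\log p=o(n^{1/3})$ for $\beta>1$. Take $\beta=0.95$ as an example. For fixed $p$, the bounds \eqref{eq:ZKW}, \eqref{eq:benchmark} and Theorem~\ref{thm:upper} decay like $n^{-1/14}$ (up to a logarithm), $n^{-1/4}$ and $n^{-2/5}$. They allow $\log p$ up to $n^{1/20}$, $n^{1/5}$ and $n^{4/15}$, respectively. For independent Gaussian data, the theorem removes the factor $\log^{3/2}(en)$ from the bound given by \cite{CCKK26}.
\end{remark}

The second result shows that these rates are the right ones.

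\begin{theorem}[Lower bounds]\label{thm:lower}
Fix $\beta>3/4$. Let the suprema below range over the processes \eqref{eq:process} in $\R^p$ that satisfy Conditions \ref{cond:A} and \ref{cond:G} with $C_0=2$ and $c_0=1$. There are $c,n_0,p_0>0$, depending only on $\beta$, such that the following hold for $n\ge n_0$.
\begin{enumerate}
\item[(a)] If $\beta<1$ and $p\ge p_0$, then $\sup\rho(n)\ge c\,\{1\wedge\Psi(p,n)\}$.
\item[(b)] If $p\ge p_0$, then $\sup\rhoR(S_n,Z)\ge c\,\{1\wedge n^{-1/2}\log^{3/2}(ep)\}$.
\item[(c)] If $p\ge2$, then $\sup\rho(n)\ge cn^{-1/2}$. Moreover, $\sup\rho(n)\to1$ if $\log p\ge n^\alpha$ for some fixed $\alpha>1/3$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $n\ge n_0$ and $p\ge p_0$, Theorems \ref{thm:upper} and \ref{thm:lower} show that $1\wedge\Psi(p,n)$ is the exact worst-case order of $\rhoR(S_n,Z)$ for all $\beta\ne1$, and of $\rho(n)$ for $\beta<1$. For every $\beta$, including $\beta=1$, neither the exponent of $n$ nor the exponent in the admissible growth of $\log p$ can be improved for $\rho(n)$. Two logarithmic questions remain open. At $\beta=1$, the bounds on $\rhoR$ differ by a factor $\log^2n$. For $\beta\ge1$, we do not determine the best power of $\log p$ for $\rho(n)$ alone. The example in (a) depends on $n$ and has nearly collinear coordinates, so a particular process may converge faster.
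\end{remark}

Theorem~\ref{thm:upper} is a consequence of the following result, in which time plays no role.

\begin{theorem}[Gaussian approximation for quadratic forms]\label{thm:quad}
Let $\xi\sim N(0,I_m)$, and let $Q_1,\dots,Q_N$ be nonzero symmetric $m\times m$ matrices. Put $F_j=\xi^\top Q_j\xi-\tr Q_j$, let $Z^F\sim N(0,\cov(F))$, and set
\[
\lambda=\max_j\frac{|Q_j|_\op}{|Q_j|_\F},\qquad w=\E\max_j\frac{|Z^F_j|}{|Q_j|_\F}.
\]
Then, with absolute constants $C$ and $C'$,
\[
\rhoR(F,Z^F)\le C\lambda w\log(eN)\le C'\lambda\log^{3/2}(eN).
\]
\end{theorem}

\begin{remark}
The matrices need not commute, $\cov(F)$ may be singular, and the bound does not involve $m$. The theorem thus also covers sample autocovariances and nonstationary Gaussian data. Gaussianity is essential to the proof, and we make no claim for other innovations.
\end{remark}

\section{Gaussian Approximation for Quadratic Forms}\label{sec:quad}

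All constants in this section are absolute. Let $\mathbb S$ be the Euclidean space of symmetric $m\times m$ matrices, and let $\Xi=\xi\xi^\top-I_m$. Then $F_j=\ip{Q_j}\Xi$ and $\cov(F_j,F_k)=2\ip{Q_j}{Q_k}$. Until the proof of Theorem~\ref{thm:quad}, $\lambda$ and $\theta$ are any positive numbers such that
\begin{equation}\label{eq:standing}
|Q_j|_\F=1,\qquad |Q_j|_\op\le\lambda,\qquad \lambda L\le\tfrac18,\qquad \theta\lambda\le\tfrac1{100},\qquad\text{where } L=\log(eN).
\end{equation}
Put $F^*=\max_j|F_j|$ and $w_F=\|F^*\|_2\ge1$.

Fix thresholds $b_1,\dots,b_N\in\R$, and let $Q_0=0$ and $b_0=0$. For $Y\in\mathbb S$ define the softmax function and its weights,
\[
\phi(Y)=\frac1\theta\log\sum_{j=0}^Ne^{\theta(\ip{Q_j}Y-b_j)},\qquad
\pi_j(Y)=e^{\theta(\ip{Q_j}Y-b_j-\phi(Y))}.
\]
The weight $\pi_0$ is a smoothed indicator of $\{\ip{Q_j}Y\le b_j\text{ for all }j\}$. The operators $\nabla$ and $\Delta$ act on $\mathbb S$. Inside an expectation, a function on $\mathbb S$ is evaluated at $\Xi$ unless another argument is shown. The function $\phi$ is convex, and
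\[
\nabla\phi=\bar Q:=\sum_j\pi_jQ_j,\qquad\nabla\pi_j=\theta\pi_j(Q_j-\bar Q).
\]
Suppose that $q$ is a positive multiple of $\pi_{j_1}\cdots\pi_{j_r}$ with $r\le3$. Then $\log q$ is concave, and
\begin{equation}\label{eq:M}
M_q:=\nabla\log q=\theta(Q_{j_1}+\dots+Q_{j_r}-r\bar Q),\qquad |M_q|_\op\le6\theta\lambda\le\tfrac14 .
\end{equation}

We first control the weights that live near the boundary. Let
\[
q_{jk}=\theta\pi_j\pi_k,\qquad\chi_{jk}=|(Q_j-Q_k)\xi|^2,\qquad
g=\sum_{l=1}^Nq_{0l}=\theta\pi_0(1-\pi_0),\qquad
\Upsilon=\sum_{0\le j<k\le N}q_{jk}\chi_{jk}.
\]

\begin{lemma}[Boundary weights]\label{lm:boundary}
There is an absolute constant $K$ such that, for all $B\in\mathbb S$ with $|B|_\op\le1/8$,
\[
\E\big[(g+\Upsilon)e^{\ip B\Xi}\big]\le Kw_F\,e^{5|B|_\F^2}.
\]
\end{lemma}

Call a weight $\omega$ \emph{admissible} if $0\le\omega\le g+\Upsilon$ and $\E\omega>0$. For such a weight put
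\[
\ell(\omega)=L+\log(Kw_F/\E\omega)\ge L .
\]
If $x_1,\dots,x_k>0$ have sum at most one, then $\sum_ix_i\log(1/x_i)\le1+\log k$ by Jensen's inequality. Hence any family of at most $(N+1)^2$ admissible weights with $\sum_i\omega_i\le g+\Upsilon$ satisfies
\begin{equation}\label{eq:entropy}
\sum_i(\E\omega_i)\,\ell(\omega_i)\le Cw_FL .
\end{equation}

\begin{lemma}[Maximal inequality]\label{lm:max}
Let $\omega$ be admissible. Consider at most $2N$ matrices $B_i\in\mathbb S$ with $|B_i|_\F\le a_1$ and $|B_i|_\op\le a_2$. Then
\[
\big(\E_\omega\max_i\ip{B_i}\Xi^2\big)^{1/2}\le C\big\{a_1\sqrt{\ell(\omega)}+a_2\,\ell(\omega)\big\}.
\]
\end{lemma}

\begin{lemma}[Weighted means]\label{lm:mean}
Suppose either that $\omega=q=q_{0l}\pi_j$ with $l\ge1$, or that $q=q_{jk}$ and $\omega=q_{jk}\chi_{jk}$ with $Q_j\ne Q_k$. Then
\[
|\E_\omega M_q|_\F^2\le C\ell(\omega),\qquad\E_\omega\ip\Xi{M_q}\le C\ell(\omega).
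\]
\end{lemma}

Next we introduce three linear functionals of a smooth function $f$ on $\mathbb S$:
\[
\mathcal E(f)=\E\ip\Xi{\nabla f},\qquad
\mathcal S(f)=\mathcal E(f)-2\,\E\Delta f,\qquad
\mathcal D(f)=\E[f\,\Xi-2\nabla f]\in\mathbb S .
\]
Both $\mathcal S$ and $\mathcal D$ would vanish if $\Xi$ were replaced by a Gaussian matrix with the same covariance. If $\nabla f=\sum_if_iB_i$ with scalar functions $f_i$ and fixed matrices $B_i$, then $\Delta f=\sum_i\ip{B_i}{\nabla f_i}$. Therefore
\begin{equation}\label{eq:SD}
\mathcal S(f)=\sum_i\ip{B_i}{\mathcal D(f_i)}.
\end{equation}
The following lemma is the main step. Apart from its last term, which Lemma~\ref{lm:mean} controls, the bound is linear in $q$ and can be summed exactly.

\begin{lemma}[Nuclear norm bound]\label{lm:nuclear}
For $q$ as in \eqref{eq:M},
\[
|\mathcal D(q)|_*\le-2\,\mathcal E(q)-16\,\E\Delta q+32\,(\E q)\,|\E_qM_q|_\F^2 .
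\]
\end{lemma}

The sum of the linear terms is handled by the convexity of $s\mapsto\E\phi(s\Xi)$.

\begin{lemma}[Dilation]\label{lm:dilation}
We have $-\mathcal E(g)\le Cw_FL$.
\end{lemma}

Finally, $w_F$ can be replaced by its Gaussian counterpart.

\begin{lemma}[Comparison of widths]\label{lm:width}
We have $w_F\le Cw$.
\end{lemma}

Lemmas \ref{lm:boundary}--\ref{lm:width} are proved in Appendix~\ref{app:quad}. They combine as follows.

\begin{proposition}[Stein discrepancy]\label{prop:stein}
Under \eqref{eq:standing}, $\E g\le Cw$ and $|\mathcal S(\pi_0)|\le C\lambda wL$ for all thresholds $b_1,\dots,b_N$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma~\ref{lm:boundary} with $B=0$ and Lemma~\ref{lm:width}. For the second, let
\[
T=\sum_{l=1}^N\sum_{j=0}^N|\mathcal D(q_{0l}\pi_j)|_*<\infty .
\]
The functions $q_{0l}\pi_j$ sum to $g$. By Lemmas \ref{lm:nuclear} and \ref{lm:mean} and by \eqref{eq:entropy},
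\[
T\le-2\,\mathcal E(g)-16\,\E\Delta g+Cw_FL=-10\,\mathcal E(g)+8\,\mathcal S(g)+Cw_FL .
\]
Now
\[
\nabla g=\theta\sum_{l,j}q_{0l}\pi_j\,(Q_l-2Q_j),\qquad
\nabla\pi_0=-\sum_{l,j}q_{0l}\pi_j\,Q_l .
\]
Thus \eqref{eq:SD} gives $|\mathcal S(g)|\le3\theta\lambda T$ and $|\mathcal S(\pi_0)|\le\lambda T$. Since $24\theta\lambda<1/2$, the term $8\mathcal S(g)$ can be absorbed into the left side. Lemmas \ref{lm:dilation} and \ref{lm:width} then give $T\le CwL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Rescaling a coordinate does not change $\rhoR$, so we take $|Q_j|_\F=1$. All marginal laws are continuous. A rectangle is described by at most $2N$ one-sided constraints on the forms $\pm F_j$. It therefore suffices to bound $|\Prob(F\le b)-\Prob(Z^F\le b)|$ for $b\in\R^N$. Since $w\ge1$, we may assume $\lambda L\le1/8$. Take $\theta=1/(100\lambda)$, and for $x\in\R^N$ put
\[
f(x)=\frac1\theta\log\sum_{j=1}^Ne^{\theta(x_j-b_j)},\qquad h(x)=\frac1{1+e^{\theta f(x)}} .
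\]
With $\Sigma_F=\cov(F)$ we have $\pi_0(\Xi)=h(F)$ and
\[
\mathcal S(\pi_0)=\E\big[F\cdot\nabla h(F)-\ip{\Sigma_F}{\nabla^2h(F)}\big].
\]

Let $Y_t=\sqrt t\,F+\sqrt{1-t}\,Z^F$, with $Z^F$ independent of $F$. Gaussian integration by parts in $Z^F$ shows that, for $0<t<1$,
\begin{equation}\label{eq:interp}
2t\,\frac{d}{dt}\E h(Y_t)=\E\big[Y_t\cdot\nabla h(Y_t)-\ip{\Sigma_F}{\nabla^2h(Y_t)}\big].
\end{equation}
Take independent copies $F^{(1)},F^{(2)},\dots$ of $F$. As $k\to\infty$, the vector
\[
\sqrt t\,F+\sqrt{(1-t)/k}\,\big(F^{(1)}+\dots+F^{(k)}\big)
\]
converges in law to $Y_t$. It has covariance $\Sigma_F$, and it is a vector of quadratic forms with block diagonal matrices. For $k\ge1/t$ these matrices have operator norm at most $\sqrt t\,\lambda$. Apply Proposition~\ref{prop:stein} with $\sqrt t\,\lambda$ in place of $\lambda$, and let $k\to\infty$. The passage to the limit is justified because $h$ has bounded derivatives and the second moments are fixed. So the right side of \eqref{eq:interp} is at most $C\sqrt t\,\lambda wL$ in absolute value. Integration over $t$ yields
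\begin{equation}\label{eq:smooth}
|\E h(F)-\E h(Z^F)|\le C\lambda wL .
\end{equation}

It remains to remove the smoothing. Let $Y$ be $F$ or $Z^F$. The first claim of Proposition~\ref{prop:stein}, with the same limit at $t=0$, gives $\theta\,\E[h(Y)(1-h(Y))]\le Cw$ for every $b$. We have $h(1-h)\ge1/6$ where $|f|\le1/\theta$. Shifting all $b_j$ by a common amount, we obtain $\Prob(f(Y)\in I)\le Cw/\theta$ for every interval $I$ of length $1/\theta$. Since $0\le f(x)-\max_j(x_j-b_j)\le\theta^{-1}\log N$,
\[
|h(x)-\mathbf 1\{x\le b\}|\le\mathbf 1\{0<\theta f(x)\le\log N\}+e^{-\theta|f(x)|}.
\]
Hence $|\E h(Y)-\Prob(Y\le b)|\le CwL/\theta\le C\lambda wL$. Together with \eqref{eq:smooth}, this proves the first inequality of the theorem. The second follows from $w\le C\sqrt L$.
\end{proof}

\section{Gaussian Approximation for Covariance Matrix}\label{sec:cov}

To apply Theorem~\ref{thm:quad} to $S_n$, we need an upper bound on an operator norm and a lower bound on the variances. Constants in this section depend only on $\beta$, $C_0$ and $c_0$.

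\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Condition~\ref{cond:A} and the Cauchy--Schwarz inequality,
\[
|\Gamma_k|_\infty\le\gamma_k:=C_0^2\sum_{t\ge0}(1\vee t)^{-\beta}(1\vee(t+|k|))^{-\beta}.
\]
Split the sum at $t=|k|$. For $k\ge1$, this bounds $\gamma_k$ by $Ck^{1-2\beta}$ if $\beta<1$, by $Ck^{-1}\log(ek)$ if $\beta=1$, and by $Ck^{-\beta}$ if $\beta>1$. Consequently
\begin{equation}\label{eq:gamma}
\sum_{|k|<n}\gamma_k\le Cn^{1/2}\lambda_n,\qquad\sum_{k\in\mathbb Z}\gamma_k^2\le C,
\end{equation}
where the second bound uses $\beta>3/4$.

The sample is a Gaussian vector of finite dimension. We may therefore write $((X_1)_s,\dots,(X_n)_s)^\top=V_s\xi$ for $1\le s\le p$, with $\xi\sim N(0,I_{np})$ and fixed matrices $V_s$. The $(s,t)$ entry of $S_n$ is then $\xi^\top Q_{st}\xi-\tr Q_{st}$, where
\[
Q_{st}=\frac{V_s^\top V_t+V_t^\top V_s}{2\sqrt n}.
\]
The $(i,j)$ entry of $V_sV_s^\top$ is $(\Gamma_{i-j})_{ss}$. Bounding its operator norm by its largest absolute row sum gives
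\[
|Q_{st}|_\op\le n^{-1/2}\max_s|V_sV_s^\top|_\op\le C\lambda_n .
\]
By Isserlis' formula, the variance of the $(s,t)$ entry is
\[
2|Q_{st}|_\F^2=\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)\big\{(\Gamma_k)_{ss}(\Gamma_k)_{tt}+(\Gamma_k)_{st}(\Gamma_k)_{ts}\big\}.
\]
By \eqref{eq:gamma} this is at most $C$, so $\E|Z|_\infty\le C\sqrt{\log(ep)}$. It differs from the series in Condition~\ref{cond:G} by at most $2\sum_k(1\wedge|k|/n)\gamma_k^2$, which tends to zero. Hence all variances are at least $c_0/2$ once $n\ge n_1(\beta,C_0,c_0)$. For such $n$, Theorem~\ref{thm:quad} applies with $N=p^2$, $\lambda\le C\lambda_n$ and $w\le C\,\E|Z|_\infty$. For $n<n_1$ the bound holds after enlarging $C$. Finally, $\rho(n)\le\rhoR(S_n,Z)$ because a cube is a rectangle.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We use three examples. The first shows the effect of long memory. Let $\varepsilon_{a,i}$ and $\eta_{k,i}$, for $1\le a,k\le r$ and $i\in\mathbb Z$, be independent standard normal variables. Define a process with $2r^2$ coordinates by
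\begin{equation}\label{eq:example}
(X_i)_{(a,k,\sigma)}=\varepsilon_{a,i}+\sigma Y_{k,i},\qquad
Y_{k,i}=(2n)^{-\beta}\sum_{t=0}^{2n-1}\eta_{k,i-t},\qquad\sigma=\pm1 .
\end{equation}
Put $v=\var(Y_{k,i})=(2n)^{1-2\beta}$ and $\tau=n^{1/2}v$. For $\beta<1$ we have $\tau=2^{1-2\beta}\lambda_n$. The slowly varying components $Y_k$ raise $|S_n|_\infty$ by an amount of order $\tau\log r$. They raise $|Z|_\infty$ by at most an amount of order $\tau\sqrt{\log r}$. Meanwhile the maximum fluctuates on the scale $1/\sqrt{\log r}$. The next lemma makes this comparison precise.

\begin{lemma}[Long memory]\label{lm:long}
Let $3/4<\beta<1$. There are $c,n_0,r_0$, depending only on $\beta$, such that the process \eqref{eq:example} satisfies $\rho(n)\ge c\,\tau\log^{3/2}r$ whenever $n\ge n_0$, $r\ge r_0$ and $\tau\log^{3/2}r\le1$.
\end{lemma}

The second example uses the skewness of the sample variances.

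\begin{lemma}[White noise]\label{lm:white}
Let the $X_i$ be independent $N(0,I_r)$. There are absolute constants $c,n_0,r_0$ such that $\rhoR(S_n,Z)\ge cn^{-1/2}\log^{3/2}r$ whenever $n\ge n_0$, $r\ge r_0$ and $\log^3r\le n$. If $r=\lfloor\exp(n^\alpha)\rfloor$ with $1/3<\alpha<1$, then $\rho(n)\to1$.
\end{lemma}

For fixed dimension, skewness cancels to first order on a cube. The third example recovers the order $n^{-1/2}$ from the two ends of the sample.

\begin{lemma}[Lagged copy]\label{lm:lag}
Let $X_i=(\varepsilon_i,\varepsilon_{i-1})^\top$ with independent standard normal $\varepsilon_i$. Then $\liminf_nn^{1/2}\rho(n)>0$.
\end{lemma}

The three lemmas are proved in Appendix~\ref{app:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
All three examples satisfy Condition~\ref{cond:A} with $C_0=2$. For \eqref{eq:example}, this is because $(2n)^{-\beta}\le t^{-\beta}$ when $1\le t<2n$. In each example, every product in Condition~\ref{cond:G} is nonnegative and $(\Gamma_0)_{ss}\ge1$. So that condition holds with $c_0=1$. Repeating a coordinate preserves both conditions and changes neither distance. We may therefore use any example of dimension at most $p$.

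For (a), apply Lemma~\ref{lm:long} with the largest $r$ such that $2r^2\le p$ and $\tau\log^{3/2}r\le1$. For large $n$ and $p$ we have $r\ge r_0$, and maximality gives $\tau\log^{3/2}r\ge c\{1\wedge\Psi(p,n)\}$. For (b), apply Lemma~\ref{lm:white} with the largest $r\le p$ such that $\log^3r\le n$. Part (c) follows from Lemma~\ref{lm:lag} and the second claim of Lemma~\ref{lm:white}, since $\alpha$ may be decreased to lie below one.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ZKW} P.~S. Zhai, M.~Kolar, and W.~B. Wu, ``Simultaneous inference for covariance and precision matrices of long-range dependent time series,'' arXiv:2604.16219, 2026.
\bibitem{ZZW} P.~S. Zhai, P.-S. Zhong, and W.~B. Wu, ``High-dimensional Gaussian graphical model testing for long-memory time series,'' arXiv:2609.30565, 2026.
\bibitem{ZW} D.~Zhang and W.~B. Wu, ``Gaussian approximation for high dimensional time series,'' \emph{Ann. Statist.}, vol.~45, pp. 1895--1919, 2017.
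\bibitem{CCK13} V.~Chernozhukov, D.~Chetverikov, and K.~Kato, ``Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors,'' \emph{Ann. Statist.}, vol.~41, pp. 2786--2819, 2013.
\bibitem{CCK17} V.~Chernozhukov, D.~Chetverikov, and K.~Kato, ``Central limit theorems and bootstrap in high dimensions,'' \emph{Ann. Probab.}, vol.~45, pp. 2309--2352, 2017.
\bibitem{CCKK22} V.~Chernozhukov, D.~Chetverikov, K.~Kato, and Y.~Koike, ``Improved central limit theorem and bootstrap approximations in high dimensions,'' \emph{Ann. Statist.}, vol.~50, pp. 2562--2586, 2022.
\bibitem{FK} X.~Fang and Y.~Koike, ``High-dimensional central limit theorems by Stein's method,'' \emph{Ann. Appl. Probab.}, vol.~31, pp. 1660--1686, 2021.
\bibitem{CCK23} V.~Chernozhukov, D.~Chetverikov, and Y.~Koike, ``Nearly optimal central limit theorem and bootstrap approximations in high dimensions,'' \emph{Ann. Appl. Probab.}, vol.~33, pp. 2374--2425, 2023.
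\bibitem{FKLZ} X.~Fang, Y.~Koike, S.-H. Liu, and Y.-K. Zhao, ``High-dimensional central limit theorems by Stein's method in the degenerate case,'' arXiv:2305.17365, 2023.
\bibitem{AL} P.~M. Aronow and P.~Lopatto, ``Optimal central limit theorem for bounded random variables in high dimensions,'' arXiv:2609.07067, 2026.
\bibitem{GZ} Z.~Gao and W.~Zhang, ``Cubic-root Gaussian approximation under unrestricted covariance,'' arXiv:2608.30221, 2026.
\bibitem{LM} M.~E. Lopes and R.~Masini, ``High-dimensional Gaussian and bootstrap approximation: Near $1/\sqrt n$ rates with general covariance,'' arXiv:2611.17923, 2026.
\bibitem{CCKK26} V.~Chernozhukov, D.~Chetverikov, K.~Kato, and Y.~Koike, ``Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions,'' arXiv:2611.21474, 2026.
\bibitem{SS} Z.-Y. Su and X.~Sun, ``Optimal high-dimensional martingale CLTs over rectangles,'' arXiv:2611.27929, 2026.
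\bibitem{Koike} Y.~Koike, ``Gaussian approximation of maxima of Wiener functionals and its application to high-frequency data,'' \emph{Ann. Statist.}, vol.~47, pp. 1663--1687, 2019.
\bibitem{Nazarov} F.~Nazarov, ``On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure,'' in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math., vol.~1807. Springer, 2003, pp. 169--187.
\bibitem{BL} H.~J. Brascamp and E.~H. Lieb, ``On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation,'' \emph{J. Funct. Anal.}, vol.~22, pp. 366--389, 1976.
\bibitem{CFM} D.~Cordero-Erausquin, M.~Fradelizi, and B.~Maurey, ``The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems,'' \emph{J. Funct. Anal.}, vol.~214, pp. 410--427, 2004.
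\bibitem{BBN} K.~Ball, F.~Barthe, and A.~Naor, ``Entropy jumps in the presence of a spectral gap,'' \emph{Duke Math. J.}, vol.~119, pp. 41--63, 2003.
\bibitem{Petrov} V.~V. Petrov, \emph{Sums of Independent Random Variables}. Springer, 1975.
\end{thebibliography}

\appendices

\section{Useful Results}\label{app:useful}

\subsection{Gaussian Quadratic Forms}

Let $B\in\mathbb S$. Gaussian integration by parts and the chain rule give
\begin{equation}\label{eq:ibp}
\E[\psi(\xi)\ip B\Xi]=\E[B\xi\cdot\nabla_\xi\psi],\qquad\nabla_\xi[f(\Xi)]=2\,\nabla f(\Xi)\,\xi ,
\end{equation}
for smooth $\psi$ whenever the terms are integrable. For $|x|\le1/4$ we have $-x-\frac12\log(1-2x)\le2x^2$. Diagonalizing $B$ therefore gives
\begin{equation}\label{eq:mgf}
\E e^{\ip B\Xi}\le e^{2|B|_\F^2}\qquad\text{if }|B|_\op\le\tfrac14 .
\end{equation}

\subsection{The $L^2$ Method for Log-Concave Measures}

Let $\mu=e^{-V(x)}dx$ be a probability measure on $\R^m$ with $V$ smooth, and let $\mathcal Lu=\nabla V\cdot\nabla u-\Delta u$. For smooth $y$ and $u\in C_c^\infty(\R^m)$, integration by parts gives
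\[
\E_\mu[y\,\mathcal Lu]=\E_\mu[\nabla y\cdot\nabla u],\qquad
\E_\mu(\mathcal Lu)^2=\E_\mu\big[|\nabla^2u|_\F^2+\nabla^2V[\nabla u,\nabla u]\big].
\]
The functions $\mathcal Lu$ are dense among the centered functions in $L^2(\mu)$; see \cite{CFM}. Indeed, let $y\in L^2(\mu)$ be orthogonal to all of them. Then $y$ is smooth by elliptic regularity and $\mathcal Ly=0$. For every smooth cutoff $\zeta$ this gives $\E_\mu|\nabla(\zeta y)|^2=\E_\mu[y^2|\nabla\zeta|^2]$, which forces $y$ to be constant.

Given a smooth $f\in L^2(\mu)$, choose $u_k\in C_c^\infty$ with $\mathcal Lu_k\to f-\E_\mu f$ in $L^2(\mu)$, and put $v_k=\nabla u_k$. Then, for every smooth $y\in L^2(\mu)$,
\begin{align}
\cov_\mu(f,y)&=\lim_k\E_\mu[\nabla y\cdot v_k],\label{eq:L2cov}\\
\var_\mu(f)&=\lim_k\E_\mu\big[2\nabla f\cdot v_k-|\nabla v_k|_\F^2-\nabla^2V[v_k,v_k]\big].\label{eq:L2var}
\end{align}

Now let $q=e^{-U}$, where $U$ is a smooth convex function on $\mathbb S$, and suppose that $M=-\nabla U$ satisfies $|M|_\op\le1/4$. Under $\E_q$, the vector $\xi$ has potential $V(\xi)=|\xi|^2/2+U(\Xi)$, up to a constant. Writing $\dot\Xi_v=\xi v^\top+v\xi^\top$, we have
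\begin{equation}\label{eq:hess}
\nabla^2V[v,v]=|v|^2-2v^\top Mv+\nabla^2U[\dot\Xi_v,\dot\Xi_v]\ge\tfrac12|v|^2+\nabla^2U[\dot\Xi_v,\dot\Xi_v].
\end{equation}
Since $V$ is even, $\E_q\xi=0$. Taking $f=a\cdot\xi$ in \eqref{eq:L2var} and using $2a\cdot v-|v|^2/2\le2|a|^2$, we recover the Brascamp--Lieb bound
\begin{equation}\label{eq:BL}
\E_q[\xi\xi^\top]\preceq2I_m .
\end{equation}

\subsection{Anti-Concentration and Moderate Deviations}

Let $G\in\R^N$ be a centered Gaussian vector whose coordinates have variance at least one. Nazarov's inequality \cite{Nazarov}, \cite[Lemma A.1]{CCK17} states that $u\mapsto\Prob(|G|_\infty\le u)$ is Lipschitz with constant $C\sqrt{\log(eN)}$.

Let $W_n=(\chi_n^2-n)/\sqrt{2n}$. Cram\'er's theorem \cite[Ch.~VIII]{Petrov} states that, for $0\le x=o(\sqrt n)$,
\[
\frac{\Prob(W_n>x)}{\bar\Phi(x)}=\exp\Big\{\frac{x^3}{\sqrt n}\,\psi\Big(\frac x{\sqrt n}\Big)\Big\}\Big\{1+O\Big(\frac{1+x}{\sqrt n}\Big)\Big\}.
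\]
Here $\psi$ is analytic near zero, and $\psi(0)>0$ is one sixth of the skewness of $\chi_1^2$. Hence there are $c,x_0,n_0>0$ such that
\begin{equation}\label{eq:cramer}
\Prob(W_n>x)\ge\bar\Phi(x)\,e^{cx^3/\sqrt n}\qquad\text{for }n\ge n_0,\ \ x_0\le x\le\sqrt n/\log n .
\end{equation}

\section{Proofs for Section~\ref{sec:quad}}\label{app:quad}

\subsection{Proof of Lemma~\ref{lm:boundary}}

We have $\chi_{0j}-1=\ip{Q_j^2}\Xi$, with $|Q_j^2|_\F\le\lambda$ and $|Q_j^2|_\op\le\lambda^2$. By \eqref{eq:standing}, $2N\le e^L\le e^{1/(64\lambda^2)}$. Apply \eqref{eq:mgf} to $\pm Q_j^2/(4\lambda^2)$. Markov's inequality and a union bound give, for $x\ge3/4$,
\begin{equation}\label{eq:chi}
\Prob\Big(\max_{j\ge1}|\chi_{0j}-1|>x\Big)\le e^{(9/64-x/4)/\lambda^2}\le e^{-x/(16\lambda^2)} .
\end{equation}
In particular, $G^*=\max_j|Q_j\xi|$ satisfies $\|G^*\|_4\le C$.

The formula for $\nabla\pi_j$ gives
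\begin{equation}\label{eq:div}
\sum_jQ_j\xi\cdot\nabla_\xi\pi_j=2\theta\Big(\sum_j\pi_j|Q_j\xi|^2-|\bar Q\xi|^2\Big)=2\Upsilon .
\end{equation}
Let $\psi=e^{\ip B\Xi}$, so that $\|\psi\|_2\le e^{4|B|_\F^2}$ by \eqref{eq:mgf}. Apply \eqref{eq:ibp} to $\psi\pi_j$ and $Q_j$, and sum over $j$. This yields
\[
2\,\E[\psi\Upsilon]=\E[\psi\ip{\bar Q}\Xi]-2\,\E[\psi\,\bar Q\xi\cdot B\xi]
\le\|\psi\|_2\big(w_F+2\|G^*\|_4\|B\xi\|_4\big)\le Cw_Fe^{5|B|_\F^2},
\]
where we used $\|B\xi\|_4\le C|B|_\F$.

Let $\mathcal B$ be the event in \eqref{eq:chi} with $x=3/4$. Outside $\mathcal B$ we have $\Upsilon\ge\sum_lq_{0l}\chi_{0l}\ge g/4$. Since $g\le\theta$ everywhere,
\[
\E[\psi g]\le4\,\E[\psi\Upsilon]+\theta\,\Prob(\mathcal B)^{1/2}\|\psi\|_2 .
\]
Finally, $\theta\,\Prob(\mathcal B)^{1/2}\le\lambda^{-1}e^{-3/(128\lambda^2)}\le C$. \hfill$\square$

\subsection{Proof of Lemma~\ref{lm:max}}

Write $\ell=\ell(\omega)$ and $H=\max_i|\ip{B_i}\Xi|$. Let $s=\min\{\sqrt\ell/a_1,\,1/(8a_2)\}$. Applying Lemma~\ref{lm:boundary} to the matrices $\pm sB_i$ gives
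\[
\E_\omega e^{sH}\le4N\,\frac{Kw_F}{\E\omega}\,e^{5\ell}\le e^{7\ell}.
\]
So under $\E_\omega$, the event $sH>7\ell+x$ has probability at most $e^{-x}$. As $\ell\ge1$, it follows that $(\E_\omega H^2)^{1/2}\le C\ell/s$. \hfill$\square$

\subsection{Proof of Lemma~\ref{lm:mean}}

In both cases $\omega$ is admissible. Write $\omega=q\chi$, where $\chi=1$ or $\chi=\chi_{jk}$. Let $M=M_q$, $B=\E_\omega M$ and $\ell=\ell(\omega)$. By \eqref{eq:M}, $|B|_\op\le1/4$. We first show that
\begin{equation}\label{eq:chiterm}
\big|\E[q\,B\xi\cdot\nabla_\xi\chi]\big|\le2\,\E\omega .
\end{equation}
Only the second case needs a proof. Put $P=Q_j-Q_k$ and $\Sigma_q=\E_q[\xi\xi^\top]$. We have $qM=\theta\sum_iq\pi_i(Q_j+Q_k-2Q_i)$. Gaussian integration by parts then gives
\[
\Sigma_q-I_m=2\,\E_q[M\xi\xi^\top]=2\theta\sum_{i=0}^N(\E_q\pi_i)\,(Q_j+Q_k-2Q_i)\,\Sigma_{q\pi_i}.
\]
By \eqref{eq:BL} applied to each $q\pi_i$, the right side has operator norm at most $16\theta\lambda\le1/2$. Thus $I_m/2\preceq\Sigma_q\preceq2I_m$, and
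\[
\frac{|\E[q\,B\xi\cdot\nabla_\xi\chi]|}{\E\omega}=\frac{2|\tr(BP^2\Sigma_q)|}{\tr(P^2\Sigma_q)}\le8|B|_\op\le2 .
\]
This proves \eqref{eq:chiterm}.

Next apply \eqref{eq:ibp} with $\psi=\omega$. Since $2\xi^\top BM\xi=2\ip BM+\ip{BM+MB}\Xi$, we obtain from \eqref{eq:chiterm} that
\[
2|B|_\F^2\le\E_\omega\ip B\Xi-\E_\omega\ip{BM+MB}\Xi+2 .
\]
By \eqref{eq:M}, $M$ is a linear combination of $Q_1,\dots,Q_N$ whose coefficients have absolute sum at most $6\theta$. The matrices $B$ and $\theta(BQ_i+Q_iB)$ have Frobenius norm at most $|B|_\F$ and operator norm at most one. By Lemma~\ref{lm:max}, both expectations are at most $C(|B|_\F\sqrt\ell+\ell)$ in absolute value. Solving the resulting quadratic inequality gives $|B|_\F^2\le C\ell$. It follows that $\E_\omega\ip B\Xi\le C\ell$.

Since $\log q$ is concave, $\ip{Y-Y'}{M(Y)-M(Y')}\le0$ for all $Y,Y'\in\mathbb S$. Average this over two independent draws of $\Xi$ under $\E_\omega$. The result is $\E_\omega\ip\Xi M\le\ip{\E_\omega\Xi}B\le C\ell$. \hfill$\square$

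\subsection{Proof of Lemma~\ref{lm:nuclear}}

Write $q=e^{-U}$, $M=M_q$ and $\bar M=\E_qM$. The derivatives of $U$ are bounded. Let $\mu$ be the law of $\xi$ under $\E_q$. Define a quadratic form on $\mathbb S$ by
\[
\mathcal C(B)=\E_q\nabla^2U[B,B]-\var_\mu\ip BM .
\]
Since $\Delta q=q(|M|_\F^2-\Delta U)$, its trace is
\begin{equation}\label{eq:trC}
\tr\mathcal C=|\bar M|_\F^2-\frac{\E\Delta q}{\E q}.
\end{equation}

\emph{Step 1.} We show that $\mathcal C(B)\ge0$ and that, for smooth $y\in L^2(\mu)$,
\begin{equation}\label{eq:step1}
\cov_\mu(\ip BM,y)^2\le2\,\mathcal C(B)\,\E_q|\nabla_\xi y|^2 .
\end{equation}
Take $f=\ip BM$, so that $\nabla_\xi f\cdot v=-\nabla^2U[B,\dot\Xi_v]$. By \eqref{eq:hess} and $\nabla^2U\succeq0$,
\[
2\nabla_\xi f\cdot v-\nabla^2V[v,v]\le-2\nabla^2U[B,\dot\Xi_v]-\nabla^2U[\dot\Xi_v,\dot\Xi_v]-\tfrac12|v|^2\le\nabla^2U[B,B]-\tfrac12|v|^2 .
\]
Therefore \eqref{eq:L2var} gives $\limsup_k\E_q|v_k|^2\le2\,\mathcal C(B)$. Now \eqref{eq:step1} follows from \eqref{eq:L2cov} and the Cauchy--Schwarz inequality.

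\emph{Step 2.} Take $f=a\cdot\xi$ in \eqref{eq:L2var}, and write $v_k=a+y$. By \eqref{eq:hess} and $|M|_\op\le1/4$, the integrand is at most
\[
|a|^2+2a^\top Ma+4y^\top Ma-\tfrac12|y|^2-|\nabla_\xi y|_\F^2 .
\]
Let $e_1,\dots,e_m$ be the standard basis, $B_i(a)=(e_ia^\top+ae_i^\top)/2$ and $\bar y=\E_qy$. By \eqref{eq:step1},
\begin{align*}
4\,\E_q[y^\top Ma]&=4\bar y^\top\bar Ma+4\sum_i\cov_\mu(\ip{B_i(a)}M,y_i)\\
&\le\tfrac12\E_q|y|^2+8|\bar Ma|^2+\E_q|\nabla_\xi y|_\F^2+8\sum_i\mathcal C(B_i(a)).
\end{align*}
Define a positive semidefinite matrix $R$ by $a^\top Ra=8|\bar Ma|^2+8\sum_i\mathcal C(B_i(a))$. Since $\E_q\xi=0$, we have shown that
\[
\E_q(a\cdot\xi)^2\le|a|^2+2a^\top\bar Ma+a^\top Ra .
\]
In other words, $D:=\mathcal D(q)/\E q=\E_q\Xi-2\bar M$ satisfies $D\preceq R$.

\emph{Step 3.} Both $R$ and $R-D$ are positive semidefinite, so
\[
|D|_*\le|R|_*+|R-D|_*=2\tr R-\tr D .
\]
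The matrices $B_i(e_i)$ and $\sqrt2B_i(e_k)$, $i<k$, form an orthonormal basis of $\mathbb S$. Hence $\tr R=8|\bar M|_\F^2+8\tr\mathcal C$. By \eqref{eq:ibp} with $B=I_m$,
\[
\tr\mathcal D(q)=2\,\E[\xi^\top(\nabla q)\,\xi]-2\,\E\tr\nabla q=2\,\mathcal E(q).
\]
Substituting these identities and \eqref{eq:trC}, and multiplying by $\E q$, proves the lemma. \hfill$\square$

\subsection{Proof of Lemma~\ref{lm:dilation}}

The function $H(s)=\E\phi(s\Xi)$ is convex. By \eqref{eq:ibp} and the computation in \eqref{eq:div},
\[
H'(s)=\sum_j\E[\pi_j(s\Xi)\ip{Q_j}\Xi]=2s\sum_{j<k}\E[\chi_{jk}\,q_{jk}(s\Xi)].
\]
Differentiating once more and using $H''(1)\ge0$, we find
\[
\E\Upsilon+\sum_{0\le j<k\le N}\E[\chi_{jk}\ip\Xi{\nabla q_{jk}}]\ge0 .
\]
Terms with $Q_j=Q_k$ vanish. By Lemma~\ref{lm:mean}, each other term is at most $C(\E\omega)\ell(\omega)$, where $\omega=q_{jk}\chi_{jk}$. We use this for the terms with $j\ge1$. Lemma~\ref{lm:boundary} and \eqref{eq:entropy} then give
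\begin{equation}\label{eq:weighted}
-\sum_{l=1}^N\E[\chi_{0l}\ip\Xi{\nabla q_{0l}}]\le Cw_FL .
\end{equation}

It remains to replace $\chi_{0l}$ by one. Let $F^\#$ be the maximum of $|\ip B\Xi|$ over the $2N$ matrices $Q_l$ and $Q_l^2/\lambda$. These have Frobenius norm at most one and operator norm at most $\lambda$. We have $|\chi_{0l}-1|\le\lambda F^\#$ and $|\ip\Xi{\nabla q_{0l}}|\le3\theta q_{0l}F^\#$. By Lemma~\ref{lm:max}, the replacement changes the left side of \eqref{eq:weighted} by at most
\[
3\theta\lambda\,\E[g\,(F^\#)^2]\le C(\E g)\{\ell(g)+\lambda^2\ell(g)^2\}\le Cw_F(L+\lambda^2L^2)\le Cw_FL .
\]
Here we used $x(L+\log(1/x))^k\le CL^k$ for $k=1,2$ and $x=\E g/(Kw_F)\in(0,1]$. \hfill$\square$

\subsection{Proof of Lemma~\ref{lm:width}}

The function $F^*$ is locally Lipschitz in $\xi$, with $|\nabla_\xi F^*|\le2G^*$ almost everywhere. The Gaussian Poincar\'e inequality gives $\var(F^*)\le4\|G^*\|_2^2\le C$. Since $w\ge1$, it suffices to show that $\E F^*\le Cw$.

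In this proof only, form $\phi$ from the $2N$ matrices $\pm Q_j$, with zero thresholds and $\theta=1/(100\lambda)$. Let $W$ be a centered Gaussian element of $\mathbb S$, independent of $\xi$, with $\var\ip BW=2|B|_\F^2$. Put $Y_t=\sqrt t\,\Xi+\sqrt{2(1-t)}\,W$. We have $\Delta\phi=\sum_{j<k}q_{jk}|Q_j-Q_k|_\F^2$. Integration by parts in $\xi$ and in $W$ gives
\[
\frac d{dt}\E\phi(Y_t)=\sum_{j<k}\E\big[q_{jk}(Y_t)\,\big(\chi_{jk}-2|Q_j-Q_k|_\F^2\big)\big].
\]
Conditionally on $W$, the weight $q_{jk}(Y_t)$ satisfies the hypotheses of \eqref{eq:BL}. So every term is nonpositive. Therefore
\[
\E F^*\le\E\phi(\Xi)\le\E\phi(\sqrt2W)\le\sqrt2\,w+100\lambda\log(2N+1)\le Cw ,
\]
where the last step uses $\lambda L\le1/8$. \hfill$\square$

\section{Proofs for Section~\ref{sec:lower}}\label{app:lower}

\subsection{Proof of Lemma~\ref{lm:long}}

Let $\Lambda=\log r$. Since $\beta<1$, the quantity $nv$ grows like a positive power of $n$. Define
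\[
G_{aa'}=\frac1{\sqrt n}\sum_{i=1}^n(\varepsilon_{a,i}\varepsilon_{a',i}-\delta_{aa'}),\quad
R_{kk'}=\frac1{\sqrt n}\sum_{i=1}^n(Y_{k,i}Y_{k',i}-v\delta_{kk'}),\quad
J_{ak}=\frac1{\sqrt n}\sum_{i=1}^n\varepsilon_{a,i}Y_{k,i}.
\]
The entries of $S_n$ are $G_{aa'}+\sigma\sigma'R_{kk'}+\sigma'J_{ak'}+\sigma J_{a'k}$. The arrays $G$ and $R$ are independent, and $J$ is uncorrelated with both. Hence $Z$ has the same representation in terms of independent Gaussian arrays $G'$, $R'$ and $J'$. Put $R^*=\max_k|R_{kk}|$. Taking $k=k'$ and choosing the sign $\sigma\sigma'$ gives the first of the inequalities
\begin{equation}\label{eq:sandwich}
|S_n|_\infty\ge|G|_\infty+R^*-2|J|_\infty,\qquad|Z|_\infty\le|G'|_\infty+|R'|_\infty+2|J'|_\infty .
\end{equation}
Let $H(u)=\Prob(|G'|_\infty\le u)$. By Nazarov's inequality, $H$ is Lipschitz with constant $C\sqrt\Lambda$.

\emph{The Gaussian side.} We have $\var(R_{kk'})\le2nv^2=2\tau^2$. For large $n$, also $\var(J_{ak})=v\le\tau^2$. Hence $\E(|R'|_\infty+2|J'|_\infty)\le C\tau\sqrt\Lambda$. By \eqref{eq:sandwich} and independence,
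\begin{equation}\label{eq:Zside}
\Prob(|Z|_\infty\le u)\ge H(u)-C\tau\Lambda .
\end{equation}

\emph{The sample side.} For $1\le i,j\le n$ we have $\cov(Y_{k,i},Y_{k,j})\ge v/2$. So the averages $\bar Y_k=n^{-1}\sum_{i=1}^nY_{k,i}$ are independent centered normal variables with variance at least $v/2$. Moreover, $R_{kk}\ge\sqrt n(\bar Y_k^2-v)$. The maximum of $r$ independent $\chi_1^2$ variables exceeds $\Lambda$ with probability tending to one. Thus, for large $r$,
\[
\Prob(R^*\ge\tau\Lambda/4)\ge1/2 .
\]
Each $J_{ak}$ is a centered quadratic form with variance $v$, so \eqref{eq:mgf} gives $\E e^{\pm J_{ak}/(4\sqrt v)}\le e^{1/16}$. With $\delta=8\sqrt v\,(2\Lambda+\log n)$, a union bound yields $\Prob(2|J|_\infty>\delta)\le3/n$. By Theorem~\ref{thm:upper} for white noise, the distribution function of $|G|_\infty$ is within $C\Lambda^{3/2}/\sqrt n$ of $H$. Using \eqref{eq:sandwich} and conditioning on $R^*$, we obtain
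\begin{equation}\label{eq:Sside}
\Prob(|S_n|_\infty\le u)\le H(u)-\tfrac12\{H(u)-H(u-\tau\Lambda/4)\}+C\delta\sqrt\Lambda+\frac{C\Lambda^{3/2}}{\sqrt n}+\frac3n .
\end{equation}

\emph{Choice of $u$.} The entries of $G'$ on and above the diagonal are independent, with variance $2$ or $1$. So the median $u_0$ of $H$ is at least $c\sqrt\Lambda$, and
\[
\sum_{a\le a'}\Prob(|G'_{aa'}|>u_0)\le-\log H(u_0)=\log2 .
\]
We have $\bar\Phi(x+s)\le e^{-xs}\bar\Phi(x)$ for $x,s\ge0$. It follows that $1-H(u_0+4/u_0)\le e^{-2}\log2<0.1$. Thus an interval of length at most $C/\sqrt\Lambda$ carries mass at least $0.4$. Because $\tau\Lambda^{3/2}\le1$, it can be covered by $C/(\tau\Lambda^{3/2})$ intervals of length $\tau\Lambda/4$. Hence there is $u$ with $H(u)-H(u-\tau\Lambda/4)\ge c\tau\Lambda^{3/2}$.

Subtract \eqref{eq:Sside} from \eqref{eq:Zside} at this $u$. Since $\sqrt v=\tau/\sqrt{nv}$ and $n^{-1/2}=\tau/(nv)$,
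\[
\rho(n)\ge\tau\Lambda^{3/2}\Big(c-\frac C{\sqrt\Lambda}-\frac{C\log n}{\sqrt{nv}}-\frac C{nv}\Big).
\]
The last factor is at least $c/2$ when $r$ and $n$ are large. \hfill$\square$

\subsection{Proof of Lemma~\ref{lm:white}}

The diagonal entries of $S_n$ are independent copies of $\sqrt2W_n$, and those of $Z$ are independent $N(0,2)$. Choose $x$ with $\bar\Phi(x)=1/r$. Then $x$ is of order $\sqrt{\log r}$, and \eqref{eq:cramer} applies. Put $y=cx^3/\sqrt n$, which is bounded because $\log^3r\le n$. We get
\[
\Prob(W_n\le x)\le1-e^y/r\le(1-1/r)e^{-y/r}.
\]
Consider the rectangle on which all diagonal entries are at most $\sqrt2x$. Its probabilities under $Z$ and under $S_n$ differ by at least $(1-1/r)^r(1-e^{-y})\ge cy$. This proves the first claim.

For the second claim, take $x=\sqrt{2\log r}$ and $u=\sqrt2x$. The off-diagonal entries of $Z$ have variance one, so
\[
\Prob(|Z|_\infty>u)\le2r\bar\Phi(x)+r^2\bar\Phi(u)\le C/x\to0 .
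\]
Since $1/3<\alpha<1$, \eqref{eq:cramer} gives $r\,\Prob(W_n>x)\ge cx^{-1}e^{cx^3/\sqrt n}\to\infty$. Hence $\Prob(|S_n|_\infty\le u)\le\Prob(W_n\le x)^r\to0$. \hfill$\square$

\subsection{Proof of Lemma~\ref{lm:lag}}

Put
\[
U=\frac1{\sqrt n}\Big\{\sum_{i=1}^{n-1}(\varepsilon_i^2-1)+\frac{\varepsilon_0^2+\varepsilon_n^2}2-1\Big\},\qquad
V=\frac1{\sqrt n}\sum_{i=1}^n\varepsilon_i\varepsilon_{i-1},\qquad
D=\frac{\varepsilon_n^2-\varepsilon_0^2}2 .
\]
The diagonal entries of $S_n$ are $U\pm D/\sqrt n$, so $|S_n|_\infty=(|U|+|D|/\sqrt n)\vee|V|$. The variables $U,V,D$ are uncorrelated, with variances $2-1/n$, $1$ and $1$. Thus $|Z|_\infty$ has the same form in terms of independent normal variables $U',V',D'$ with these variances.

For $z\in\R^2$, the variable $z_1U+z_2V$ is a centered quadratic form in $\varepsilon_0,\dots,\varepsilon_n$. Its matrix $Q$ is tridiagonal, with $|Q|_\op^2\le2|z|^2/n$ and $|z|^2/2\le|Q|_\F^2\le|z|^2$. Conditionally on $(\varepsilon_0,\varepsilon_n)$, the quadratic part is a principal submatrix of $Q$, with squared Frobenius norm at least $|z|^2/4$ for $n\ge4$. A Gaussian polynomial of degree two, whose quadratic part has eigenvalues $\mu_k$, has characteristic function of modulus at most $\prod_k(1+4\mu_k^2)^{-1/4}$. By concavity of the logarithm, the conditional and unconditional characteristic functions of $(U,V)$ are both bounded by
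\begin{equation}\label{eq:cf}
(1+8|z|^2/n)^{-n/32}\le(1+|z|^2/8)^{-2},\qquad n\ge64 .
\end{equation}

Let $\varphi$ be the unconditional characteristic function. For $|z|\le n^{1/8}$, the cumulant expansion gives
\[
\log\varphi(z)=-\tr Q^2-\tfrac{4i}3\tr Q^3+O(|z|^4/n),\qquad|\tr Q^3|\le C|z|^3/\sqrt n .
\]
Hence $|\operatorname{Re}\varphi(z)-e^{-\tr Q^2}|\le Ce^{-|z|^2/2}(|z|^4+|z|^6)/n$ in this range. By the left side of \eqref{eq:cf}, the range $|z|>n^{1/8}$ contributes $O(1/n)$ to the integral of this difference. The indicator of $[-1,1]^2$ has a bounded, real Fourier transform. Fourier inversion therefore gives
\begin{equation}\label{eq:square}
\Prob(|U|\vee|V|\le1)=\Prob(|U'|\vee|V'|\le1)+O(1/n).
\end{equation}

For each fixed value of $(\varepsilon_0,\varepsilon_n)$, the conditional law of $(U,V)$ converges to $N(0,\operatorname{diag}(2,1))$. By \eqref{eq:cf}, the conditional densities are bounded by an absolute constant, and they converge uniformly on $\R^2$ to the limiting density $f_\infty$. Let $\kappa=2\int_{-1}^1f_\infty(1,s)\,ds>0$. Dominated convergence gives
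\[
\sqrt n\,\Prob\big(1-|D|/\sqrt n<|U|\le1,\ |V|\le1\big)\to\kappa\,\E|D| .
\]
The same holds for $U',V',D'$. The variable $D$ is a product of two independent standard normal variables, so $\E|D|=2/\pi$, whereas $\E|D'|=\sqrt{2/\pi}$. Combining this with \eqref{eq:square}, we conclude that
\[
\sqrt n\,\big\{\Prob(|S_n|_\infty\le1)-\Prob(|Z|_\infty\le1)\big\}\to\kappa\big(\sqrt{2/\pi}-2/\pi\big)>0 .
\]
This proves the lemma. \hfill$\square$

\end{document}
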